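# Berge decompositions of complete uniform hypergraphs: all orders and arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for all $3\le k<n$ and $\mu\ge1$, the complete multi-hypergraph $\mu K_n^{(k)}$ decomposes into Berge paths and cycles of arbitrary prescribed lengths, subject only to the obvious necessary conditions. This removes every lower bound on $n$ from a theorem of Javadi, Khodadadpour and Omidi. It also settles all remaining cases of the conjecture of Bermond, Germa, Heydemann and Sotteau on Hamilton Berge cycles. We then show that paths and cycles can be replaced by an arbitrary list of simple graphs on at most $n$ vertices. This holds for all $4\le k<n$ and all $\mu$, and for all but finitely many pairs $(n,\mu)$ when $k=3$.

## 1. Introduction

The hypergraph $\mu K_n^{(k)}$ has a vertex set $V$ of size $n$, and its hyperedges are $\mu$ copies of each $k$-subset of $V$. Let $F$ be a loopless multigraph. A *Berge copy* of $F$ consists of an injection $\pi:V(F)\to V$ and distinct hyperedges $S_e\supseteq\pi(e)$, one for each edge $e$ of $F$. Different copies of one $k$-set count as distinct hyperedges.

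A *Berge $(F_1,\dots,F_t)$-decomposition* is a partition of the hyperedges into Berge copies of $F_1,\dots,F_t$. It can exist only if

$$|V(F_i)|\le n\ \text{ for all } i,\qquad\text{and}\qquad \sum_{i=1}^t|E(F_i)|=\mu\binom nk. \tag{1}$$

A cycle of length two is a pair of parallel edges.

### Previous results

Bermond, Germa, Heydemann and Sotteau [3] conjectured that, for $3\le k<n$, the hypergraph $K_n^{(k)}$ decomposes into Hamilton Berge cycles whenever $n\mid\binom nk$. Bermond [2] and Verrall [13] proved this for $k=3$. Kühn and Osthus [9] proved it for $k=4$, $n\ge30$ and for $k\ge5$, $n\ge20$.

Javadi, Khodadadpour and Omidi [5] showed that (1) is sufficient for every list of paths and cycles, provided that

$$k=3,\ n\ge108;\qquad k=4,\ n\ge54;\qquad\text{or}\qquad k\ge5,\ n\ge38.$$

Bahmanian and Haghshenas [1] proved sufficiency for lists of cycles when $k\ge\lceil n/2\rceil+2$. They also treated several other cases, including $\mu=1$, $k\ge4$, $n\ge23$ with all cycles of one length dividing $n(n-1)$. For $K_n^{(3)}$, decompositions into cycles of a single length are known for all admissible $n$ when that length is $4$ (Jordon and Newkirk [6]), or is $6$, a prime or a power of two (Lakshmi and Poovaragavan [10]).

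Some results in [1, 9] have additional features, such as almost regular parts or a prescribed set of unused hyperedges. We do not consider these here.

### New results

Our first theorem solves the problem for paths and cycles completely.

**Theorem 1.** *Let $3\le k<n$ and $\mu\ge1$, and let each of $F_1,\dots,F_t$ be a path or a cycle of length at least two. Then $\mu K_n^{(k)}$ has a Berge $(F_1,\dots,F_t)$-decomposition if and only if (1) holds.*

In particular, the conjecture of [3] is true for all $3\le k<n$.

Our second theorem removes the restriction to paths and cycles.

**Theorem 2.** *Let $3\le k<n$ and $\mu\ge1$. If $k=3$, assume that $\mu(n-2)\ge118$. Let $F_1,\dots,F_t$ be arbitrary simple graphs. Then $\mu K_n^{(k)}$ has a Berge $(F_1,\dots,F_t)$-decomposition if and only if (1) holds.*

The graphs may be different from one another, spanning, and of any density. For example, let $4\le k<n$ and let $F$ be any simple graph with at most $n$ vertices. Then $K_n^{(k)}$ decomposes into Berge copies of $F$ exactly when $|E(F)|$ divides $\binom nk$. Taking lists of 2-factors or trees gives Berge analogues of the Oberwolfach and tree packing problems, with no exceptional cases for $k\ge4$.

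### Method

Following Kühn and Osthus [9], we place the graphs on $V$ and match their edges to hyperedges by Hall's theorem. In [5, 9] the placement comes from decomposition theorems for complete multigraphs or digraphs. We instead choose it by minimising a moment of the edge multiplicities, so no graph decomposition theorem is needed.

Theorem 1 uses only Hall's theorem. Theorem 2 also uses the Kruskal–Katona theorem, as does [9]. No computer calculation is required.

## 2. The reduction to Hall's theorem

Assume (1) from now on, and write

$$E=\binom V2,\qquad N=\binom n2,\qquad M=\mu\binom nk,\qquad \lambda=M/N .$$

A *placement* is a choice of injections $V(F_i)\to V$, one for each $i$. The *load* $h(e)$ of a pair $e\in E$ is the total number of edges mapped onto $e$. Put $d(v)=\sum_{w\ne v}h(vw)$.

We regard subsets $G\subseteq E$ as graphs. Let $h(G)=\sum_{e\in G}h(e)$, and let $c_r(G)$ be the number of $r$-cliques of $G$. Call $G$ *deficient* if $h(G)<\mu c_k(G)$.

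**Lemma 3.** *If some placement has no deficient graph, then the required decomposition exists.*

*Proof.* Join each of the $M$ hyperedges to those of the $M$ placed edges that it contains. Given a family $\mathcal S$ of hyperedges, let $G$ consist of all pairs contained in a member of $\mathcal S$. Then $\mathcal S$ has $h(G)\ge\mu c_k(G)\ge|\mathcal S|$ neighbours. Hall's theorem gives a perfect matching, which is the required decomposition. ∎

A deficient graph contains a $k$-clique and is different from $E$. It remains deficient when we delete the edges that lie in no $k$-clique. In particular, when $k=n-1$ we need only exclude $K_{n-1}$ and $K_n$ minus an edge.

By choosing a random pair inside a random triple inside a random $k$-set, we see that every $G$ satisfies

$$\frac{c_k(G)}{\binom nk}\le\frac{c_3(G)}{\binom n3}\le\frac{|G|}N. \tag{2}$$

## 3. Proof of Theorem 1

In this section every $F_i$ is a path or a cycle. Call a placement *optimal* if it minimises $\sum_e h(e)^2$ and, subject to this, minimises $\sum_v d(v)^2$.

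### 3.1 Optimal placements are balanced

The next proof adapts the edge-switching idea of Bryant, Horsley and Maenhaut [4].

**Lemma 4.** *In an optimal placement, the following hold for all distinct $u,v,w\in V$.*

(a) $|h(uw)-h(vw)|\le2$.

(b) $|d(u)-d(v)|\le2$.

(c) *If $|h(uw)-h(vw)|=2$, then some placement has these two loads interchanged and all other loads unchanged.*

*Proof.* Fix $u,v$ and let $W=V\setminus\{u,v\}$. Call a placed edge *active* if it joins $\{u,v\}$ to $W$. To *switch* it is to replace its end $u$ by $v$, or its end $v$ by $u$.

For a set $B$ of active edges, define $z_B\in\mathbb Z^W$ by letting $z_B(w)$ be the number of edges of $B$ on $uw$ minus the number on $vw$. Call a partition of the active edges into blocks *admissible* if every block has $\|z_B\|_1\le2$, and switching any union of blocks again gives copies of $F_1,\dots,F_t$.

An admissible partition exists. Treat each placed graph $F$ separately.

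* If $F$ contains exactly one of $u,v$, its at most two active edges form a block. Switching this block renames a vertex.
* If $F$ contains both, then for each $u$–$v$ path in $F$ of length at least two, the first and last edges of that path form a block. Switching this block reverses the interior of the path.
* If $F$ is a path containing both, its remaining active edges, of which there are at most two, form one more block. Switching this block exchanges the tails attached at $u$ and $v$.

Now take an admissible partition with as few blocks as possible. No two vectors $z_B,z_{B'}$ have opposite signs in a coordinate. Otherwise $\|z_B+z_{B'}\|_1\le2$, and the two blocks could be merged. Thus $\langle z_B,z_{B'}\rangle\ge0$, with equality only if the supports are disjoint.

Let $X=\sum_Bz_B$, so that $X(w)=h(uw)-h(vw)$. Switching $B$ preserves each sum $h(uw)+h(vw)$ and replaces $X$ by $X-2z_B$. It therefore changes $\sum_eh(e)^2$ by

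$$\tfrac12\big(\|X-2z_B\|_2^2-\|X\|_2^2\big)=-2\sum_{B'\ne B}\langle z_B,z_{B'}\rangle .$$

By optimality, the supports are pairwise disjoint and this change is zero. Statements (a) and (c) follow.

Suppose that $d(u)-d(v)=\sum_wX(w)\ge3$. Then some $z_B$ has coordinate sum $1$ or $2$. Switching $B$ reduces $|d(u)-d(v)|$, while preserving $d(u)+d(v)$ and all other degrees. This contradicts optimality, and (b) follows by symmetry. ∎

For $G\subseteq E$, let $t_i$ be the number of triples in $V$ that span exactly $i$ edges of $G$.

**Lemma 5.** *In an optimal placement, every $G\subseteq E$ satisfies*

$$h(G)\ge\frac{M}{N(n-2)}(t_1+2t_2+3t_3)-\frac{n+1}{N}(t_1+t_2). \tag{3}$$

*Proof.* Write $e\sim f$ if the pairs $e,f$ share exactly one vertex. For a function $\varphi$ on $E$, put $L\varphi(e)=\sum_{f\sim e}(\varphi(e)-\varphi(f))$. Let $D(uv)=d(u)+d(v)$. Direct summation, using $\sum_v d(v)=2M$, gives

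$$Lh=2(n-1)h-D,\qquad LD=nD-4M .$$

Hence $\varphi=nh+D$ satisfies $L\varphi=4N(h-\lambda)$. By Lemma 4, $|\varphi(e)-\varphi(f)|\le2n+2$ whenever $e\sim f$.

When we sum $L\varphi$ over $G$, the terms with both pairs in $G$ cancel. There are $2(t_1+t_2)$ choices of $e\sim f$ with $e\in G$ and $f\notin G$. Therefore

$$4N\big(\lambda|G|-h(G)\big)\le2(t_1+t_2)(2n+2).$$

Finally, $(n-2)|G|=t_1+2t_2+3t_3$. ∎

If $M\ge(n+1)(n-2)$, then (3) and (2) give

$$h(G)\ge Mt_3\Big/\binom n3\ge\mu c_k(G),$$

and Theorem 1 follows from Lemma 3.

Now $(n+1)(n-2)=2N-2$, and $\binom n3\ge(n+1)(n-2)$ for $n\ge8$. So only the following cases remain:

* $k=n-1$;
* $\mu=1$ and $k=n-2$;
* $\mu=1$ and $(n,k)\in\{(6,3),(7,3),(7,4)\}$.

### 3.2 The remaining cases

We continue to use an optimal placement. By Lemma 4(b), if the average of $d$ is an integer, then every $d(v)$ is within $1$ of it. A *zero triangle* is a triple whose three pairs all have load zero.

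**Lemma 6.** *If $\mu=1$, $k=3$ and $n\in\{5,6\}$, then some optimal placement has no zero triangle.*

*Proof.* Let $T$ be a zero triangle in an optimal placement. By Lemma 4(a), the pairs between $T$ and $V\setminus T$ have load at most $2$. We claim that:

(i) all these pairs have positive load;

(ii) there are distinct $u,w\in T$ and a vertex $v\notin T$ with $h(vw)=2$ and $d(v)=d(u)+2$.

If $n=5$, all degrees lie in $[3,5]$, which gives (i). All ten placed edges meet $V\setminus T$, so both vertices outside $T$ have degree $5$. The degrees in $T$ are therefore $3,3,4$. Taking $d(u)=3$ and $d(w)=4$ gives (ii).

If $n=6$, the degrees sum to $40$ and those in $T$ are at most $6$. So some $v\notin T$ has $d(v)\ge8$. By Lemma 4(b), $d(v)=8$ and all degrees in $T$ equal $6$. All pairs between $T$ and $V\setminus T$ then have load $2$, giving (i) and (ii).

Use Lemma 4(c) to interchange $h(uw)=0$ and $h(vw)=2$. This interchanges $d(u)$ and $d(v)$, so the new placement is optimal. In its graph of pairs of load zero, the four vertices of $T\cup\{v\}$ lie in one component. By (i), a zero triangle of the new placement would be a further component, with three vertices. This is impossible for $n\le6$. ∎

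We use such a placement whenever Lemma 6 applies.

**The case $k=n-1$.** The average degree is $2\mu$, so $d(v)\le2\mu+1\le\mu(n-1)$ for all $v$. Thus no $K_{n-1}$ is deficient.

If $h(uv)\ge3$, then all other pairs at $u$ have positive load, so $h(uv)\le d(u)-2<2\mu$. Hence every load is at most $2\mu\le\mu(n-2)$. So $K_n$ minus an edge is not deficient either.

**The case $k=n-2$, $\mu=1$.** Here $n\ge5$, $M=N$, and every $d(v)$ is at most $n$. Every load is at most $2$, since $h(uv)\ge3$ would force $d(u)\ge3+(n-2)$.

Suppose that $G$ is deficient. Put $A=E\setminus G$ and $c=c_k(G)$. Then $h(A)>N-c$, and $N-c$ is the number of $k$-sets containing a member of $A$.

If $|A|=1$, then $N-c=\binom{n-2}2\ge3>h(A)$. If $A$ is a star with at least two edges, then $N-c\ge\binom{n-1}2-1\ge n\ge h(A)$. So $A$ contains a triangle or two disjoint edges.

Taking complements of $k$-sets shows that $c$ is the number of pairs meeting every member of $A$. These pairs lie in a triangle or a 4-cycle, so $c\le4$. If $c\ge3$, three of them form a triangle or a path. Only three pairs meet all three edges of such a graph. Hence $|A|\le3$ and $h(G)\ge N-6\ge4\ge c$, a contradiction. Thus $c\in\{1,2\}$.

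Every $k$-set spans load at least $N-2n$, which is at least $3$ for $n\ge6$. So $n=5$. As there is no zero triangle, we must have $c=2$ and $h(G)=1$. The two triangles of $G$ must then be $uvw$ and $uvw'$, with $h(uv)=1$ and their other four pairs of load zero. If $p$ is the fifth vertex, then

$$10=h(uv)+h(ww')+d(p)\le1+2+5,$$

a contradiction.

**The cases $(n,k)=(6,3),(7,3),(7,4)$, $\mu=1$.** Here $M=\binom n3$. By (2), it suffices to prove $h(G)\ge t_3$ for all $G$.

Take a counterexample with the fewest edges. Every edge of $G$ lies in a triangle. Moreover, its triangles cannot be divided into two nonempty classes with edge-disjoint unions, since one of the unions would be a smaller counterexample. So $G$ can be built by adding triangles one at a time, each sharing an edge with an earlier one. Let $s$ be the number of its non-isolated vertices.

Since $h(G)\le t_3-1$, inequality (3) gives

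$$2(t_1+t_2)-5t_2\ge15\quad(n=6),\qquad (t_1+t_2)-7t_2\ge21\quad(n=7). \tag{4}$$

First suppose that $G=K_s$, so $3\le s<n$. For $n=7$ we have $t_2=0$ and $t_1=\binom s2(7-s)\le20$, contrary to (4). For $n=6$, the case $s=3$ is excluded by Lemma 6. Also every $d(v)$ is at most $8$, so $h(K_4)\ge20-16=4$ and $h(K_5)\ge12$. Neither is a counterexample.

Now suppose that $G$ is not complete on its $s$ vertices, so $s\ge4$. We claim that $t_2\ge s-2$. Start with an induced path on three vertices, and add the other vertices one at a time, keeping the induced subgraph connected. Each new vertex creates a new induced three-vertex path. Indeed, if it is adjacent to all earlier vertices, use two nonadjacent ones. Otherwise, use an edge joining one of its neighbours to one of its non-neighbours. This proves the claim.

We also have

$$t_1+t_2=\tfrac12\sum_v\deg_G(v)\big(n-1-\deg_G(v)\big).$$

For $n=7$, the left side in (4) is therefore at most $\frac92s-7(s-2)<21$. For $n=6$ and $s=4$, it is at most $24-10=14$.

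Finally, let $n=6$ and $s\ge5$. In the construction by triangles, the fifth vertex is joined to both ends of an edge of $K_4$ or of $K_4$ minus an edge. This creates a vertex of degree at least $4$, so $t_1+t_2\le3s-1$. The left side in (4) is then at most $s+8\le14$.

Each case contradicts (4). This completes the proof of Theorem 1. ∎

## 4. Estimates for clique counts

We use two standard consequences of the Kruskal–Katona theorem [7, 8]. The second is the form due to Lovász [11].

* **(KK)** A graph with $\binom a2+b$ edges, where $0\le b<a$ are integers, has at most $\binom ak+\binom b{k-1}$ cliques of order $k$.
* **(L)** A graph with $\binom s2$ edges, where $s\ge k$ is real, has at most $\binom sk$ cliques of order $k$.

Let $G\subsetneq E$ contain a $k$-clique. For the rest of the paper, write

$$g=|G|=\binom s2,\quad j=N-g,\quad c=c_k(G),\quad x=\frac gN,\quad y=\frac jN,\quad q=\frac c{\binom nk},$$

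where $s\in[k,n)$ is real. By (L),

$$x-q\ge x\big(1-r(s)\big)>0,\qquad\text{where } r(s)=\prod_{i=2}^{k-1}\frac{s-i}{n-i}. \tag{5}$$

For $j\le n-1$ we use a different bound. Put

$$K=\binom k2,\qquad \theta=\frac{k-2}{n-2},\qquad z=1+(j-1)\theta.$$

Let $Y$ be the number of pairs of $E\setminus G$ inside a random $k$-set. Given that the set contains one pair, it contains another specified pair with probability at most $\theta$. Hence $\mathbb EY=Ky$ and $\mathbb EY^2\le Kyz$. By Cauchy–Schwarz, $1-q=\Pr(Y>0)\ge Ky/z$. Since $z\le k-1<K$, we obtain

$$x-q\ge y\,(K/z-1)>0\qquad(1\le j\le n-1). \tag{6}$$

Define

$$\Psi(G)=\frac{(x-q)^2}{xy},\qquad P(s)=\frac{\binom s2}{N-\binom s2}\big(1-r(s)\big)^2,\qquad R(j)=\frac j{N-j}\Big(\frac Kz-1\Big)^2 .$$

**Lemma 7.** *If $k\le s_0\le n-1$ and $g\ge\binom{s_0}2$, then*

$$\Psi(G)\ge\min\{P(s_0),\,P(n-1),\,R(1)\}.$$

*Proof.* If $s\le n-1$, then $\Psi(G)\ge P(s)$ by (5). Otherwise $j<n-1$, and $\Psi(G)\ge R(j)$ by (6). Also

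$$R(n-1)=P(n-1)=\frac{(k-2)^2}{2(n-2)}.$$

It therefore suffices to show that $P$ on $[s_0,n-1]$ and $R$ on $[1,n-1]$ attain their minima at endpoints.

The derivative of $\log P(s)$ has the same sign as

$$1-\frac{2s(s-1)(n+s-1)}{(2s-1)n(n-1)}\cdot\frac{(n-s)r'(s)}{1-r(s)}. \tag{7}$$

The first fraction is positive and increasing. By Rolle's theorem, all roots $\rho$ of $r'$ are real and less than $k$. Since $r(n)=1$, the reciprocal of the second fraction is

$$\int_0^1\frac{r'(s+\tau(n-s))}{r'(s)}\,d\tau=\int_0^1\prod_\rho\Big(1+\tau\,\frac{n-s}{s-\rho}\Big)d\tau .$$

This is positive and nonincreasing in $s$. So (7) is decreasing, which proves the assertion for $P$.

For $R$, note that $K-z=\theta(J-j)$, where $J=1+(k+1)(n-2)/2\le N$. Write

$$R(j)=j\cdot z^{-2}\cdot(K-z)\cdot\frac{K-z}{N-j}.$$

The last two factors are positive, concave and nonincreasing in $j$. Hence their logarithms are concave in $\log j$. Also $\log z=\log(1-\theta+\theta j)$ is convex in $\log j$. Thus $\log R$ is concave in $\log j$, as required. ∎

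## 5. Proof of Theorem 2 for $k\ge4$

### 5.1 Choosing the placement

Let $m_i=|E(F_i)|$. Suppose that $m_im_{i'}<N$ for some $i\ne i'$. Then random copies of $F_i$ and $F_{i'}$ on $V$ share fewer than one edge on average, so edge-disjoint copies exist. This observation is due to Sauer and Spencer [12]. Replace the two graphs by the union of these copies, which is simple. A decomposition for the new list gives one for the old list.

We may thus assume that $m_im_{i'}\ge N$, and hence $m_i+m_{i'}\ge2\sqrt N$, for all $i\ne i'$. Averaging gives $t\le M/\sqrt N$. This also holds if $t=1$, since $M\ge n$.

Choose a placement minimising

$$\Sigma=\sum_{e\in E}(h(e)-\lambda)^2 ,$$

or equivalently minimising $\sum_e h(e)^2$. Comparison with independent uniformly random injections gives

$$\Sigma\le\sum_im_i\Big(1-\frac{m_i}N\Big)\le M-\frac{M^2}{tN}\le\gamma M,\qquad\text{where }\gamma=1-\frac1{\sqrt N}. \tag{8}$$

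Suppose, for a contradiction, that $G$ is deficient. Then $h(G)\le\mu c-1$, and $\lambda g-\mu c=M(x-q)\ge0$. Cauchy–Schwarz, applied to $h-\lambda$ and $\mathbf 1_G-x$, gives

$$(\lambda g-\mu c+1)^2\le\Sigma\,\frac{g(N-g)}N. \tag{9}$$

In particular,

$$\lambda\Psi(G)=\frac{(\lambda g-\mu c)^2}{\lambda g(N-g)}<\gamma<1. \tag{10}$$

### 5.2 The case $k=n-1$

Here $n\ge5$, and we may take $G$ to be $K_{n-1}$ or $K_n$ minus an edge.

For $G=K_{n-1}$, use $\gamma<(n-2)/(n-1)$ in (8) and (9). This gives $(\mu(n-3)+1)^2<\mu(n-2)^2$. But the left side minus the right side equals $(\mu-1)(\mu(n-3)^2-1)\ge0$.

For $K_n$ minus an edge,

$$\lambda\Psi(G)\ge\lambda R(1)=\frac{\mu n^2(n-3)^2}{(n^2-1)(n-2)}>1,$$

contrary to (10).

### 5.3 The case $k\le n-2$, with $\mu\ge2$ or $k\ge5$

Whenever $4\le k\le n-2$, we have $n\ge6$ and

$$B:=\binom{n-2}{k-2}\ge\binom{n-2}2\ge\frac{2N}5,\qquad \lambda=\frac{\mu B}K.$$

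Consequently

$$\lambda R(1)=\frac{\mu B(K-1)^2}{K(N-1)}>1,\qquad \lambda P(n-1)\ge\frac{\mu(n-3)(k-2)^2}{2k(k-1)}, \tag{11}$$

and

$$\lambda P(k)=\frac{\mu(B-1)^2}{B(N-K)}>\frac{\mu(B-2)}{N-K}. \tag{12}$$

By (10) and Lemma 7, at least one of $\lambda P(n-1)$ and $\lambda P(k)$ is less than $\gamma$.

*Suppose that $\mu\ge2$.* Then $\lambda P(n-1)\ge1$. For $n\ge7$ we have $2\big(\binom{n-2}2-2\big)\ge N-6$, so $\lambda P(k)>1$. For $n=6$ we have $\lambda P(k)\ge25/27>\gamma$. This is a contradiction.

*Suppose that $\mu=1$, $k\ge5$ and $n\ge8$.* Then $\lambda P(n-1)\ge9/8$. If $k=n-2$, then
$$B-2=\binom{n-2}2-2\ge2n-3=N-K.$$
If $k\le n-3$, then
$$B-2\ge\binom{n-2}3-2\ge N-10\ge N-K.$$
So $\lambda P(k)>1$, again a contradiction.

*Suppose that $\mu=1$ and $(n,k)=(7,5)$.* Then $\lambda=1$, $\gamma<4/5$ and $P(6)=9/10$. Lemma 7 with $s_0=6$ forces $10\le g\le14$. In this range (KK) gives $g-c+1\ge10$. Now (9) implies $100\le\frac45g(21-g)\le88$, which is false.

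### 5.4 The case $k=4$, $\mu=1$, $n\ge6$

Now $\lambda=(n-2)(n-3)/12$. We first exclude $g\ge9$.

Let $n\ge8$. If $g\ge10$, apply Lemma 7 with $s_0=5$, together with (11) and
$$\lambda P(5)=\frac{(10\lambda-5)^2}{10\lambda(N-10)}.$$
If $g=9$, then $c\le2$ by (KK). In both cases we obtain

$$\lambda\Psi(G)\ge\min\Big\{1,\ \frac{n-3}6,\ \frac{10\lambda-10}{N-10},\ \frac{9\lambda-4}{N-9}\Big\}.$$

For $n\ge10$ this minimum is $1$, since $10\lambda\ge N$ and $9\lambda+5\ge N$. For $n=8$ and $n=9$ it is $5/6$ and $25/26$ respectively, whereas $\gamma\le5/6$. This contradicts (10).

For $n=6,7$ we use (9) and the following consequences of (KK).

| $g$ | 9 | 10 | 11 | 12 | 13 | 14 | 15 | 16 | 17 | 18 | 19 | 20 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $c\le$ | 2 | 5 | 5 | 5 | 6 | 9 | 15 | 15 | 15 | 16 | 19 | 25 |
| $n=6$: $g-c+1\ge$ | 8 | 6 | 7 | 8 | 8 | 6 | | | | | | |
| $n=7$: $5g-3c+3\ge$ | 42 | 38 | 43 | 48 | 50 | 46 | 33 | 38 | 43 | 45 | 41 | 28 |

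If $n=6$, then $t\le3$, so $\Sigma\le10$ by (8). Thus (9) gives
$$(g-c+1)^2\le\tfrac23g(15-g).$$
The right side is $36$ at $g=9$ and less than $36$ for $g\ge10$. This contradicts the table.

If $n=7$, then $t\le7$, so $\Sigma\le80/3$. Thus (9) gives
$$(5g-3c+3)^2\le\tfrac{80}7g(21-g).$$
The right side is always less than $36^2$. It is less than $33^2$ at $g=15$ and less than $28^2$ at $g=20$. This also contradicts the table.

Hence $g\le8$. By (KK), $c=1$, and so $h(G)=0$. The next lemma gives the final contradiction.

**Lemma 8.** *Let $k=4$, $\mu=1$ and $n\ge6$. In a placement minimising $\Sigma$, every 4-set contains a pair of positive load.*

*Proof.* Let $f_i$ be the indicator function of the placed copy of $F_i$. For an involution $\tau$ of $V$, let $\xi_i=f_i-f_i\circ\tau$. Applying $\tau$ to this copy alone replaces $h$ by $h-\xi_i$. By minimality,

$$2\langle h,\xi_i\rangle\le\|\xi_i\|_2^2\le\sum_{e:\,\tau e\ne e}\big(f_i(e)+f_i(\tau e)\big).$$

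Summing over $i$ gives

$$\sum_{\{e,\tau e\}}\Big[\big(h(e)-h(\tau e)\big)^2-h(e)-h(\tau e)\Big]\le0, \tag{13}$$

where the sum is over the orbits of $\tau$ on $E$ of size two.

Suppose that all pairs in a 4-set $S$ have load zero. Let $a$ be the mean load of the pairs with exactly one end in $S$. Let $b$ be the mean load of the pairs disjoint from $S$. Put $\ell=n-6$.

Take $\tau=(u\,v)(u'\,v')$, where distinct $u,u'\in S$ and distinct $v,v'\notin S$ are chosen uniformly at random. The orbits of size two, listed by their expected loads, are:

* one of type $(0,b)$, namely $\{uu',vv'\}$;
* one of type $(a,a)$, namely $\{uv',vu'\}$;
* four of type $(0,a)$, involving another vertex of $S$;
* $2\ell$ of type $(a,b)$, involving another vertex outside $S$.

Taking expectations in (13) and using convexity gives

$$4a^2+b^2-6a-b+2\ell\big((a-b)^2-a-b\big)\le0. \tag{14}$$

Put $\delta=b-a$, $p=(4a+b)/5$ and $p_0=(4\ell+7)/5$. Then (14) becomes

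$$5p(p-p_0)+\Big(2\ell+\frac45\Big)\delta^2-\frac{6\ell-2}5\,\delta\le0 .$$

The mean load of all pairs not contained in $S$ is

$$\bar h=\frac{\binom n4}{N-6}=a+\frac{\ell+1}{\ell+9}\,\delta=p+\frac{4(\ell-1)}{5(\ell+9)}\,\delta .$$

Use $p(p-p_0)\ge p_0(p-p_0)$, substitute for $p$, and complete the square in $\delta$. We obtain

$$\bar h-p_0\le\frac{\beta^2}{(8\ell+16/5)(4\ell+7)},\qquad\text{where }\ \beta=\frac15\Big(6\ell-2+\frac{4(\ell-1)(4\ell+7)}{\ell+9}\Big). \tag{15}$$

For the first four values of $n$ we have:

| $n$ | 6 | 7 | 8 | 9 |
|---|---|---|---|---|
| $\bar h-p_0$ | $4/15$ | $2/15$ | $2/11$ | $2/5$ |
| $\beta$ | $-46/45$ | $4/5$ | $34/11$ | $86/15$ |

In each case the left side of (15) exceeds $1/10$ and the right side is less than $1/10$.

For $n\ge10$ we have $0<\beta\le22\ell/5$, so the right side is at most $121/200$. The left side exceeds $3/4$. For $n=10,11$ this follows from $\bar h=70/13$ and $\bar h=330/49$. For $n\ge12$ it follows from $\bar h>(n-2)(n-3)/12$.

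Thus (15) fails for every $n\ge6$. ∎

This proves Theorem 2 for $k\ge4$.

## 6. Proof of Theorem 2 for $k=3$

Here $\lambda=\mu(n-2)/3\ge118/3$. Put $m=3\lambda+2$, so that $m\ge\max\{n,120\}$.

Place the graphs independently and uniformly at random. Each $h(e)$ is a sum of independent Bernoulli variables with total mean $\lambda$.

We use the classical comparison with a Poisson variable. A convex function $\phi$ satisfies $\phi(i)\ge\phi(0)+i(\phi(1)-\phi(0))$ for all integers $i\ge0$. So replacing a Bernoulli summand by an independent Poisson variable of the same mean cannot decrease the expectation of a convex function of the sum. The formula for the sixth central moment of a Poisson variable now gives

$$\mathbb E\,(h(e)-\lambda)^6\le15\lambda^3+25\lambda^2+\lambda\le15.7\lambda^3 .$$

Hence there is a placement with

$$\frac1N\sum_{e\in E}\Big(\frac{h(e)}\lambda-1\Big)^6\le\frac{15.7}{\lambda^3}<\eta:=\frac{15}{4m^2}. \tag{16}$$

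The strict inequality holds at $\lambda=118/3$, and so for all larger $\lambda$, because $\lambda^3/m^2$ is increasing. Note that $\eta\le1/(32n)$ and $\eta\le1/3840$.

Suppose that $G$ is deficient. Then $h/\lambda-1$ has mean less than $-(x-q)/x$ on $G$, and mean greater than $(x-q)/y$ on $E\setminus G$. By (16) and Jensen's inequality,

$$\max\Big\{x\Big(\frac{x-q}x\Big)^6,\ y\Big(\frac{x-q}y\Big)^6\Big\}<\eta. \tag{17}$$

We contradict (17) in three ranges that cover all possibilities. We use the bound
$$r(s)=\frac{s-2}{n-2}\le\sqrt{\frac{s(s-1)}{n(n-1)}}=\sqrt x.$$

**Range 1: $j\le n-1$.** By (6), the second term in (17) is at least $(j/N)z^{-6}(3-z)^6$. As in Lemma 7, the logarithm of this expression is concave in $\log j$. Its values at $j=1$ and $j=n-1$ are $64/N$ and $1/(32n)$. Both are at least $\eta$.

**Range 2: $x\le1/2$.** Since $g\ge3$, we have $x\ge6/m^2$. By (5), the first term in (17) is at least $x(1-\sqrt x)^6$, which is log-concave in $\sqrt x$. At $x=6/m^2$ it exceeds $5/m^2>\eta$. At $x=1/2$ it equals

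$$\tfrac12\big(1-2^{-1/2}\big)^6>\tfrac1{3200}>\eta .$$

**Range 3: $x\ge1/2$ and $s\le n-1$.** By (5), the second term in (17) is at least

$$y\Big(\frac{x(1-r(s))}y\Big)^6=\frac{(n-s)(n+s-1)}{n(n-1)}\Big(\frac{s-1}{n-2}\cdot\frac s{n+s-1}\Big)^6 .$$

This is a product of positive concave functions of $s$, so it is log-concave. At the endpoint where $x=1/2$, it is at least $\frac12(1-2^{-1/2})^6>\eta$. At $s=n-1$, it equals $1/(32n)\ge\eta$.

So there is no deficient graph, and Lemma 3 completes the proof of Theorem 2. ∎

## 7. Concluding remarks

Both theorems have packing versions. If the total number of edges is less than $\mu\binom nk$, add single edges to the list and discard them afterwards.

Neither theorem extends to $k=2$, since $K_4$ does not decompose into two triangles. Theorem 2 also fails for multigraphs, even with multiplicities at most two. To see this, double every edge of $K_{2,4}$ and delete one edge. The result has six vertices, $15$ edges and an independent 4-set, so $K_6^{(4)}$ is not a Berge copy of it.

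For arbitrary simple graphs, we leave open only the finitely many pairs $(n,\mu)$ with $k=3$ and $\mu(n-2)\le117$. We conjecture that (1) is sufficient there too. Theorem 1 proves this for paths and cycles.
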